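\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hy}{\mathcal H_y}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\J}{\overline{\mathcal J}^\sigma_\mu}
\newcommand{\Mg}{\overline{\mathcal M}_{g,1}}
\newcommand{\al}{\alpha^d_{\mathcal L}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\be}{\mathbf e}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
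\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}

\title[Semistable resolutions of Abel maps]{Semistable resolutions of Abel maps over bases of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Abel maps of any degree, with values in the Esteves compactified Jacobian, for families of nodal curves over a regular base of any dimension. Under a condition on monodromy, such a map has a semistable resolution exactly when it has an equidimensional one, and this can be read from the tropical Abel map. Both requirements are met after blowing up boundary strata of the base and taking square roots of the boundary. The resolution is then projective and crepant. For the universal curve of genus at least three, in every degree at least two, no birational modification of the base can replace the square roots.
\end{abstract}

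\maketitle
\tableofcontents

\section{Introduction}

\subsection{History and motivation}

This paper concerns the resolution of Abel maps for families of nodal curves with any number of parameters. We give a criterion for an Abel map to be resolved by a semistable family, and we find the order of ramification of the base that is needed to meet it.

The Abel maps of a smooth curve $C$ send the products $C^d$ to the Jacobian and govern the linear series of $C$. To follow them through a degeneration, one wants a limit of $C^d$ that still has dimension $d$, has mild singularities, and maps to a compactified Jacobian. For integral curves the theory starts with Altman and Kleiman \cite{AlK}. For reducible curves, most work deals with one-parameter smoothings with regular total space: see \cite{CE} for degree one, \cite{CEP,AAP2} for degree two, \cite{CP} for compact type, and \cite{ACP} for two components.

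Our starting point is a theorem of Abreu, Andria and Pacini \cite[Theorem A]{AAP}. Let $\C$ be a regular one-parameter smoothing of a curve with smooth components. Near a tuple of nodes, the product $\C^d$ is the toric variety of a hypercube. They prove that a unimodular triangulation of the hypercube resolves the Abel map near that point, provided that it is compatible with the tropical Abel map. The existence of the triangulation is a hypothesis of their theorem.

Over bases of higher dimension, Abel maps have been resolved by blowing up moduli spaces of pointed curves \cite{AP2,HMPPS}, and Molcho \cite{Mo} constructed smooth resolutions of this kind. These works treat the $d$ points as moduli, whereas our question is about the fibers of the resolution over the moduli of the curve. The general tool for improving fibers is the semistable reduction theorem of Adiprasito, Liu and Temkin \cite{ALT}, conjectured by Abramovich and Karu \cite{AK}. It takes roots of the boundary of the base, whose orders come out of an iterative procedure. We show that for Abel maps order two is enough, whatever the genus, the degree and the polarization, and that order one is not.

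\subsection{The results}\label{sec:results}

Let $B$ be a connected regular Noetherian scheme and $\Delta=\bigcup\Delta_j$ a simple normal crossings divisor on it. Let $\pi\colon\C\to B$ be a projective family of connected nodal curves of genus $g$, smooth over $B\setminus\Delta$, with a section $\sigma$ through its smooth locus. The total space and the components of the fibers may be singular. Fix an invertible sheaf $\L$ and a polarization $\mu$ of the same degree. For $d\ge1$, the Abel map is
\[
\al\colon\C^d=\C\times_B\dots\times_B\C\dashrightarrow\J,\qquad
(Q_1,\dots,Q_d)\longmapsto\L(d\sigma-Q_1-\dots-Q_d),
\]
where $\J$ is the compactified Jacobian of Esteves \cite{E}.

A \emph{resolution} of $\al$ is a proper morphism $\beta\colon T\to\C^d$ from an integral algebraic space, which is an isomorphism over $B\setminus\Delta$ and makes $\al\circ\beta$ a morphism. It is \emph{semistable} if, \'etale locally, $T$ is smooth over
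\begin{equation}\label{eq:ss}
\Spec\O_B[\zeta_{jl}]\Big/\Big(\prod_l\zeta_{jl}-t_j\ ;\ 1\le j\le r\Big),
\end{equation}
where $t_1,\dots,t_r$ are local equations of the components of $\Delta$. In this case $T$ is regular and flat over $B$, with reduced fibers. The resolution is \emph{crepant} if $\omega_{T/B}=\beta^*\omega_{\C^d/B}$.

Two obstructions appear that are absent for smoothings over $k[[t]]$, with $k$ algebraically closed. The first is tropical. A point of $B$ lying on $r$ components of $\Delta$ gives a family of tropical curves $X_\lambda$, with $\lambda\in\R^r_{>0}$. The tropical Abel map decomposes $X_\lambda^d$ according to combinatorial types. We call the map \emph{uniform} if the types that occur never depend on $\lambda$ (Definition \ref{def:uniform}). For example, on a circle with vertices $v_0,v_1$ and edge lengths $\lambda_1,\lambda_2$, the divisor $2v_0-2v_1$ is principal only if $\lambda_1=\lambda_2$. So uniformity can already fail for $d=2$, $\L=\O_\C$ and $\mu=0$.

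The second obstruction is monodromy. Let $X_j$ be the dual graph of the fiber over a geometric generic point of $\Delta_j$, with the thicknesses of the nodes as edge lengths, and cut its edges into unit segments. The Galois group of the function field of $\Delta_j$ acts on $X_j$. We call the family \emph{orientable} if no unit segment of any $X_j$ is reversed by this action. We call it \emph{strongly orientable} if the two ends of a unit segment never lie in the same orbit.

\begin{thmA}
Consider the following conditions.
\begin{enumerate}
\item The map $\al$ has a semistable resolution.
\item The map $\al$ has a resolution whose fibers over $B$ have dimension $d$.
\item The tropical Abel map is uniform.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. If the family is orientable, the three conditions are equivalent and the resolution in $(1)$ can be chosen crepant. If the family is strongly orientable, it can also be chosen projective.
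\end{thmA}

Over $k[[t]]$, uniformity and orientability are automatic. Thus the theorem applies to every smoothing, regular or not, and its proof supplies the triangulations assumed in \cite{AAP}. For a general base, both obstructions can be removed explicitly.

\begin{thmB}
Allow $\Delta$ to be any normal crossings divisor. There is a sequence of blowups $B'\to B$ along regular boundary strata, with simple normal crossings boundary $\Delta'$, such that the following hold.
\begin{enumerate}
\item If the two branches at each node of each fiber of $\pi$ are defined over the residue field of that node, then $\al$ has a crepant semistable resolution over $B'$.
\item Let $B''\to B'$ be a morphism from a regular base with simple normal crossings boundary, under which every component of $\Delta'$ pulls back to twice a boundary divisor. Then $\al$ has a projective crepant semistable resolution over $B''$.
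\end{enumerate}
\end{thmB}

Our constructions are made \'etale locally, so the base may be a Deligne--Mumford stack; resolutions are then required to be representable. When $2$ is invertible, one can take for $B''$ the stack of square roots of the components of $\Delta'$. In particular, Theorem B applies to the universal curve over $\Mg$. Neither the blowups nor the square roots can be omitted. Following Holmes \cite{H}, call a family \emph{aligned} if the lengths of the edges of any cycle are proportional as functions of $\lambda$.

\begin{thmC}
\leavevmode
\begin{enumerate}
\item Let $B$ be the spectrum of a strictly henselian regular local ring, and fix $d\ge1$. Then $\al$ has a semistable resolution over $B$ for all $\L$ and $\mu$ if and only if the family is aligned.
\item Let $g\ge3$ and $d\ge2$, and work over an algebraically closed field. Let $B'\to\Mg$ be any representable proper birational morphism, where $B'$ is smooth and has a simple normal crossings boundary containing the locus of singular curves. Then the Abel map of the universal curve, with $\L=\O$ and $\mu=0$, has no semistable resolution over $B'$.
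\end{enumerate}
\end{thmC}

We do not decide whether roots are needed on $\Mg$ when $g\le2$ or $d=1$.

The proofs begin with a fan describing the normalized graph of $\al$. This step adapts to $\C^d$ the constructions of \cite{AP2,HMPPS}. The cones of the fan are defined by totally unimodular systems, whose role in the theory of compactified Jacobians goes back to Oda and Seshadri \cite{OS}. In the uniform case each cone is generated by lattice polytopes $P_1,\dots,P_r$, one over each component of $\Delta$.

A single such polytope can be triangulated by the standard method of dicing and pulling \cite{HPPS}. The difficulty is to triangulate them together. Cells of two of the polytopes with independent spans split the lattice, as in \cite[Lemma 4.15]{HPPS}, but the analogous statement for three polytopes is false in general; see the discussion in \cite{BL}, where a similar splitting is combined with generic heights. In Theorem \ref{thm:unimodular} we split off one polytope at a time, in such a way that the remaining summand is a face of the original cone. Only the statement for two summands is then needed.

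\section{Background in algebraic geometry}

\subsection{Compactified Jacobians}

We keep the notation of Section \ref{sec:results}. Let $b$ be a geometric point of $B$, let $C$ be the fiber over $b$, and let $\Gamma$ be its dual graph, with an arbitrary orientation. We write $C_v$ for the component of a vertex $v$, and $N_e$, $s(e)$, $t(e)$ for the node, source and target of an edge $e$. The vertex containing $\sigma(b)$ is $v_0$, and $D^\dagger$ is the multidegree of $\L(d\sigma)$. The polarization assigns rational numbers $\mu(v)$, with integral sum, to the vertices of every such graph, compatibly with \'etale generization.

The \emph{multidegree} of a torsion-free rank-$1$ sheaf on $C$ is the following pair $(\E,D)$. The set $\E$ consists of the edges at which the sheaf is not invertible. The integer $D(v)-\val_\E(v)$ is the degree of its pullback to the normalization of $C_v$, modulo torsion. A sheaf of degree $\deg\mu$ is \emph{quasistable} if
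\begin{equation}\label{eq:qs}
D(W)-\#\{e\in\E\ ;\ e\text{ has an end in }W\}-\mu(W)+\frac{\delta_W}{2}\ge0
\end{equation}
for all $W\subsetneq V(\Gamma)$, with strict inequality when $v_0\in W$. Here $\delta_W$ counts the edges between $W$ and its complement. Quasistability is an open condition, and quasistable sheaves are parametrized by an algebraic space $\J$, proper over $B$ \cite[Theorem A and Proposition 34]{E}.

\subsection{Toroidal blowups}

Let $t_1,\dots,t_r$ be equations of the components of $\Delta$ through $b$. Since $B$ is regular and $\pi$ is smooth outside $\Delta$, the family has an \'etale local equation $uu'=t^{\ell_e}$ at $N_e$, with $\ell_e\in\Z^r_{\ge0}\setminus\{0\}$. We take $u$ to be a parameter on the branch of $s(e)$. We view $\ell_e$ as a linear form on $\R^r$, whose standard basis is $\be_1,\dots,\be_r$.

Let $y=(y_1,\dots,y_d)$ be a geometric point of $\C^d$ over $b$, and let $I$ be the set of $i$ such that $y_i$ is a node. Let $f(i)$ be the edge of $y_i$ if $i\in I$, and the vertex of the component containing $y_i$ otherwise. Set
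\[
\Hy=\{(\lambda,x)\in\R^r_{\ge0}\times\R^I\ ;\ 0\le x_i\le\ell_{f(i)}(\lambda)\}.
\]
For $i\in I$, let $u_i,u_i'$ be the pullbacks of $u,u'$ by the $i$-th projection. \'Etale locally at $y$, the product $\C^d$ is smooth over $B\times_{\mathbb A^r}U_y$, where
\[
U_y=\Spec\Z[t_j,u_i,u_i']/(u_iu_i'-t^{\ell_{f(i)}})
\]
is the toric scheme of $\Hy$. Let $M$ be the lattice of integral linear forms in $(\lambda,x)$. We define monomials $\chi^m$, multiplicative in $m\in M$, by $\chi^{\lambda_j}=t_j$ and $\chi^{x_i}=u_i$.

An \'etale generization $y'$ of $y$, possibly with the same image in $\C^d$, identifies $\mathcal H_{y'}$ with a face of $\Hy$, and every face arises in this way. A \emph{subdivision of $\C^d$} is a choice of a rational fan with support $\Hy$ for each $y$, compatible with all these identifications. By the theory of toroidal embeddings in its logarithmic form \cite{KKMS,K,N}, the pullbacks of the toric morphisms glue to a proper morphism $T\to\C^d$ from a normal integral algebraic space. It is an isomorphism over $B\setminus\Delta$ and has the following properties.
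\begin{itemize}
\item[(T1)] The fiber over $y$ is a disjoint union of tori $O_K$, one for each cone $K$ meeting the interior of $\Hy$. The character group of $O_K$ is $K^\perp\cap M$. If $m\ge0$ on $K$, then $\chi^m$ is regular along $O_K$, and it is a unit there exactly when $m\in K^\perp$.
\item[(T2)] Locally, the prime divisors over $\Delta$ correspond to the primitive generators $\xi$ of the rays, and $\chi^m$ has order $m(\xi)$ along them. A $\mathbb Q$-divisor whose coefficients are the values of a convex function, having the maximal cones as its domains of linearity, is $\mathbb Q$-Cartier and relatively ample.
\item[(T3)] A refinement of a subdivision induces a projective morphism if it is given by the domains of linearity of a compatible system of rational piecewise linear functions, concave on the cones being refined.
\end{itemize}

\section{Graphs and tropical curves}

\subsection{Quasistable divisors}

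For $\lambda\in\R^r_{\ge0}$, let $X_\lambda$ be the tropical curve obtained from $\Gamma$ by giving $e$ the length $\ell_e(\lambda)$ and contracting the edges of length zero. A rational function $h$ on $X_\lambda$ is continuous and piecewise linear with integer slopes. The coefficient of $\div(h)$ at a point is the sum of the incoming slopes.

A divisor $\D$ of degree $\deg\mu$ is \emph{quasistable} if $\D(Z)-\mu(Z)+\delta_Z/2\ge0$ for every subcurve $Z$, with strict inequality when $v_0\in Z\ne X_\lambda$. Here $\delta_Z$ is the number of directions leaving $Z$.

\begin{Thm}[{\cite[Propositions 4.6 and 5.3, Theorem 5.6]{AP1}}]\label{thm:AP}
Every divisor of degree $\deg\mu$ on $X_\lambda$ is equivalent to exactly one quasistable divisor. If all lengths are positive, the quasistable divisors are those of the form $D-\sum_{e\in\E}q_e$, where $D$ is supported on the vertices, $q_e$ is interior to $e$, and $(\E,D)$ satisfies the conditions \eqref{eq:qs}. In this case $\Gamma\setminus\E$ is connected.
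\end{Thm}

It follows from \eqref{eq:qs} that such a divisor stays quasistable when some $q_e$ move to ends of their edges, or when edges are contracted.

\subsection{Totally unimodular matrices}

For an oriented cycle $\gamma$ of $\Gamma$, let $\gamma(e)\in\{0,\pm1\}$ be the coefficient of $e$. The matrix of the fundamental cycles of a spanning tree is totally unimodular, that is, all its minors are $0$ or $\pm1$. This property is preserved by deleting, repeating or negating columns, and by appending unit rows \cite[Chapter 19]{S}. For a totally unimodular matrix $A$, Cramer's rule gives two facts.
\begin{itemize}
\item[(U1)] If $\ker A=0$ and $Aw$ is integral, then $w$ is integral.
\item[(U2)] If $\ker A\ne0$, then it contains a nonzero vector with entries in $\{0,\pm1\}$.
\end{itemize}

\subsection{Monodromy}

If $b$ lies on $\Delta_j$, then $X_{\be_j}$ is identified with $X_j$ up to the Galois action. Hence invariant data on $X_j$ can be used at every such $b$, compatibly with generization.

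Let $\theta_0$ be the function on $X_j$ that is linear on unit segments and takes the value $n(\ell-n)$ at the integer point $n$ of an edge $[0,\ell]$. It is invariant and vanishes at the vertices. Its slope $\theta_0'$ drops by $2$ at each interior integer point of an edge.

\begin{Lem}\label{lem:theta}
If the family is orientable, one can assign to every oriented unit segment of $X_j$ a nonzero integer $\theta'$ that is Galois invariant, changes sign with the orientation, and strictly decreases along each edge. If the family is strongly orientable, these integers can be chosen to be the slopes of an invariant function $\theta$ on $X_j$.
\end{Lem}

\begin{proof}
In the first case, orient the unit segments invariantly and put $\theta'=2\theta_0'+1$ in the chosen direction. These integers are odd and drop by at least $2$ at each step along an edge.

In the second case, choose an invariant integer function $c$ on the integer points that separates the orbits, and extend it linearly on unit segments. Its slopes are nonzero. Take $\theta=n\theta_0+c$, with $n$ an integer larger than their absolute values.
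\end{proof}

In the first case we still write $\theta$ for a primitive of $\theta'$. It is defined on each edge up to a constant.

\section{The tropical Abel map}

\subsection{Combinatorial types}

A point $\xi=(\lambda,x)\in\Hy$ gives points $p_1,\dots,p_d$ of $X_\lambda$. For $i\in I$, the point $p_i$ lies on $f(i)$ at distance $x_i$ from the source. For $i\notin I$ it is the vertex $f(i)$, and we put $s(f(i))=f(i)$. The \emph{tropical Abel map} sends $\xi$ to the quasistable divisor $\D$ equivalent to $D^\dagger-\sum p_i$. Let $h$ be the rational function with
\[
\div(h)=D^\dagger-\sum_i p_i-\D,\qquad h(v_0)=0.
\]
Let $\kappa\ge0$ be the maximum of $\deg\L|_Y-\mu(Y)$ over all subcurves $Y$ of geometric fibers of $\pi$, and set $n_0=\lfloor d+\kappa+1/2\rfloor$.

\begin{Lem}\label{lem:slopes}
All slopes of $h$ have absolute value at most $n_0$.
\end{Lem}

\begin{proof}
Take a segment with slope $n\ne0$ and a general value $c$ attained on it, and set $Z=\{h\ge c\}$. The degree of $\div(h)$ on $Z$ is the sum of the absolute slopes at the $\delta_Z$ boundary points. Hence
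\[
|n|+\delta_Z-1\le D^\dagger(Z)-\D(Z)\le d+\kappa+\delta_Z/2.
\]
The result follows because $\delta_Z\ge1$.
\end{proof}

Suppose that $\xi$ is interior to $\Hy$, and write $\D=D-\sum_{e\in\E}q_e$. Let $z_e$ be the distance along $e$ from $s(e)$ to $q_e$, and set $z_e=0$ for $e\notin\E$. In the coordinate $\tau$ on $e$ we have
\begin{equation}\label{eq:h}
h(\tau)=h(s(e))+\phi(e)\tau-\sum_{f(i)=e}\min(\tau,x_i)+\min(\tau,z_e)
\end{equation}
for an integer $\phi(e)$. Comparing divisors gives
\begin{equation}\label{eq:vertex}
\sum_e\phi(e)\big(t(e)-s(e)\big)=D^\dagger-D-\sum_i s(f(i))+\sum_{e\in\E}s(e).
\end{equation}
We call $(\E,D,\phi)$ the \emph{type} of $\xi$. The type of a boundary point consists of the smallest face $\mathcal H_{y'}$ containing it, together with its type in that face.

Put $\rho_e=\phi(e)\ell_e(\lambda)-\sum_{f(i)=e}x_i+z_e$, the increment of $h$ along $e$. Consider the cone $K$ of all $(\lambda,x,z)\in\R^r\times\R^I\times\R^\E$ such that
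\begin{equation}\label{eq:K}
\begin{gathered}
\lambda_j\ge0,\qquad 0\le x_i\le\ell_{f(i)}(\lambda),\qquad 0\le z_e\le\ell_e(\lambda)\quad(e\in\E),\\
\sum_e\gamma(e)\rho_e=0\quad\text{for every cycle }\gamma.
\end{gathered}
\end{equation}
There is a spanning tree disjoint from $\E$, and its fundamental cycles express each $z_e$ as an element of $M$. We may therefore identify $K$, together with its lattice, with its image in $\Hy$.

\begin{Prop}\label{prop:fan}
The closures of the loci of constant type form a finite fan $\Sigma_y$ with support $\Hy$. These fans define a subdivision $\Sigma$ of $\C^d$.
\end{Prop}

\begin{proof}
There are finitely many types, by Lemma \ref{lem:slopes} and \eqref{eq:vertex}. At any point of $K$, the cycle equations allow us to define a rational function by \eqref{eq:h}. By \eqref{eq:vertex}, it gives an equivalence between $D^\dagger-\sum p_i$ and the quasistable divisor $D-\sum q_e$. The uniqueness in Theorem \ref{thm:AP} shows that the locus of type $(\E,D,\phi)$ is the subset of $K$ where all inequalities are strict. This is the relative interior of $K$.

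On the relative interior of a face of $K$, a fixed set of edges is contracted and a fixed set of the points $p_i,q_e$ sits at prescribed vertices. So the type is constant there. The system \eqref{eq:K} for this new type is obtained by substituting the equalities that define the face, since $\rho_e=0$ on contracted edges. Thus the relative interior of the face is the whole locus of that type. We have a collection of cones that is closed under taking faces and whose relative interiors partition $\Hy$, hence a fan. It does not depend on the orientation, and it is compatible with generization by definition.
\end{proof}

The next lemma is used only for projectivity. It is a version of the quadratic minimization in \cite{OS}. Let $\nu$ be the multidegree of a relatively ample invertible sheaf, divided by its degree, and let $\mu'=\mu+\varepsilon(v_0-\nu)$ for a small rational $\varepsilon>0$. With $\mu'$ in place of $\mu$, every $\mu$-quasistable pair satisfies \eqref{eq:qs} strictly for all nonempty proper $W$. Set
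\[
\Phi(\xi)=\frac12\int_{X_\lambda}(h')^2-\sum_v(D^\dagger-\mu')(v)\,h(v)+\sum_i h(p_i).
\]
This function is compatible with generization.

\begin{Lem}\label{lem:convex}
The function $\Phi_y=\Phi+\frac12\sum\min(x_i,x_{i'})$, with the sum over all $(i,i')\in I^2$ such that $f(i)=f(i')$, is convex on $\Hy$. Its domains of linearity are the maximal cones of $\Sigma_y$.
\end{Lem}

\begin{proof}
For $\ell>0$, let $Q(c,\ell)=\max_{n\in\Z}\big((n+\frac12)c-\frac{n(n+1)}2\ell\big)$. The $n$-th term is maximal when $n\le c/\ell\le n+1$. For $\xi$ interior to $\Hy$ and $a\in\R^{V(\Gamma)}$, consider the convex function
\[
\Omega(\xi,a)=\sum_eQ\Big(a_{t(e)}-a_{s(e)}+\sum_{f(i)=e}x_i,\ \ell_e(\lambda)\Big)-\sum_v(D^\dagger-\mu')(v)\,a_v+\sum_i a_{s(f(i))}.
\]
At $a=(h(v))_v$, the term of $e$ is $Q(\phi(e)\ell_e+z_e,\ell_e)=\frac12\phi(e)^2\ell_e+(\phi(e)+\frac12)z_e$. Expanding the integral by means of \eqref{eq:h} gives $\Phi_y(\xi)=\Omega(\xi,(h(v))_v)$. The same expansion shows that $\Phi_y$ is linear on every cone of $\Sigma_y$.

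By \eqref{eq:vertex}, the derivative of $\Omega(\xi,\cdot)$ at $(h(v))_v$ in the direction $-\mathbf 1_W$ is the left side of \eqref{eq:qs} for $\mu'$, so it is positive. Up to constants, any direction is a positive combination of such directions for nested sets $W$, and the derivative is additive on these combinations. Thus $(h(v))_v$ is the only minimizer up to constants, and $\Phi_y=\min_a\Omega(\cdot,a)$ is convex.

Suppose that $\Phi_y$ is linear on a segment joining interior points of two maximal cones. Then the segment joining the two minimizers consists of minimizers, and every term $Q$ is linear along it. Hence $\phi$ and $\E$, and so also $D$, are constant on the open segment. The two cones therefore coincide.
\end{proof}

\subsection{Uniformity and alignment}

\begin{Def}\label{def:uniform}
The tropical Abel map is \emph{uniform} if every cone of every $\Sigma_y$ projects onto a face of $\R^r_{\ge0}$. Equivalently, every ray projects onto a coordinate ray.

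The family is \emph{$n$-aligned} if, for every $b$, every cycle $\gamma$ of $\Gamma$, and all integers $c_e$ with $|c_e|\le n$, the linear form $\sum_{e\in\gamma}c_e\ell_e$ has constant sign on $\R^r_{>0}$. The sign may be zero.
\end{Def}

An aligned family is $n$-aligned for every $n$. The next result gives a sufficient condition for uniformity in terms of the dual graphs and $n_0$ alone. For $\L=\O_\C$ and $\mu=0$ we have $n_0=d$.

\begin{Prop}\label{prop:aligned}
If the family is $n_0$-aligned, then the tropical Abel map is uniform.
\end{Prop}

\begin{proof}
Let $K$ be a ray of $\Sigma_y$. After generization we may assume that it meets the interior of $\Hy$, with type $(\E,D,\phi)$. We must show that $r=1$.

As $K$ is a ray, the cycle equations determine $(x,z)$ from $\lambda$. Hence the edges $f(i)$, for $i\in I$, and the edges of $\E$ are all distinct, and together they contain no cut. Choose a spanning tree avoiding them. For $e$ outside the tree, let $\gamma_e$ be its fundamental cycle, with $\gamma_e(e)=1$, and put $\eta_e=\sum_{e'}\gamma_e(e')\phi(e')\ell_{e'}$. The equations say that $\eta_e(\lambda)$ is $x_i$ if $e=f(i)$, is $-z_e$ if $e\in\E$, and is zero otherwise.

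So the image in $\R^r_{>0}$ of the interior of $K$ is given by conditions on the signs of the forms $\eta_e$, of $\eta_e-\ell_e$ for $e=f(i)$, and of $\eta_e+\ell_e$ for $e\in\E$. Each of these is a combination of the lengths of the edges of a cycle. By \eqref{eq:h}, its coefficients are slopes of $h$, up to sign. By Lemma \ref{lem:slopes} and the hypothesis, all these forms have constant sign. The image is therefore all of $\R^r_{>0}$, and $r=1$.
\end{proof}

Conversely, uniformity forces relations between lengths.

\begin{Lem}\label{lem:forced}
Assume that the tropical Abel map is uniform. Let $\lambda^0\in\R^r_{>0}$ and let $p_1,\dots,p_d$ be vertices. Let $h$ be a rational function on $X_{\lambda^0}$ that is linear on the edges and nonzero at exactly one vertex $v$. If $D^\dagger-\sum p_i-\div(h)$ is quasistable, then
\[
\ell_e/\ell_e(\lambda^0)=\ell_{e'}/\ell_{e'}(\lambda^0)
\]
for any two edges $e,e'$ at $v$ lying on a common cycle.
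\end{Lem}

\begin{proof}
Here $I=\E=\emptyset$, and $\phi$ is given by the slopes of $h$. The corresponding cone contains $\lambda^0$, so by uniformity it is $\R^r_{\ge0}$. Thus $\sum_e\gamma(e)\phi(e)\ell_e=0$ identically for every cycle $\gamma$. For a cycle through $e$ and $e'$, this is the stated equality.
\end{proof}

\subsection{Unimodular subdivisions}

Let $K$ be a maximal cone of $\Sigma_y$. With $w=(x,z)$, we rewrite \eqref{eq:K} as
\[
K=\{(\lambda,w)\ ;\ \lambda\ge0,\quad 0\le w_a\le l_a(\lambda),\quad Aw=\eta(\lambda)\},
\]
where $l_a$ and $\eta$ are integral and linear. Up to sign, the columns of $A$ are columns of a fundamental cycle matrix, so $A$ is totally unimodular.

Let $P_j=K\cap\{\lambda=\be_j\}$. A \emph{cell} of $P_j$ is a nonempty subset obtained by imposing, for every $a$, a condition $w_a=c_a$ or $c_a\le w_a\le c_a+1$, with $c_a\in\Z$. Faces of cells are cells, and cells are lattice polytopes by (U1).

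We write a sum of rational cones with the sign $\oplus$ if their spans are independent and every lattice vector in the sum of the spans has integral summands.

\begin{Lem}\label{lem:split}
Let $F$ be a cell of $P_j$, and let $K'$ be a face of $K$ on which $\lambda_j=0$. Either the spans of $F$ and $K'$ share a nonzero vector $(0,w)$ with entries in $\{0,\pm1\}$, or
\[
\cone(F)+K'=\cone(F)\oplus K'.
\]
\end{Lem}

\begin{proof}
Inside $\{Aw=\eta(\lambda)\}$, the span of $F$ is defined by $\lambda=\lambda_j\be_j$ and by equations $w_a=c_a\lambda_j$, for $a$ in a set $J$. The span of $K'$ is defined by the vanishing of some coordinates of $\lambda$, including $\lambda_j$, and by equations $w_a=l_a'(\lambda)$, for $a$ in a set $J'$, where $l_a'\in\{0,l_a\}$. Let $A'$ be the matrix $A$ with the unit rows indexed by $J$ and by $J'$ appended. The two spans meet in $0\times\ker A'$. If this is nonzero, apply (U2).

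Otherwise, let $(\lambda,w)=(\lambda',w')+(\lambda'',w'')$ be an integral vector, with summands in the spans of $F$ and $K'$ respectively. Then $\lambda'=\lambda_j\be_j$ and $\lambda''=\lambda-\lambda'$ are integral. Moreover,
\[
Aw'=\eta(\lambda'),\qquad w_a'=c_a\lambda_j\quad(a\in J),\qquad w_a'=w_a-l_a'(\lambda'')\quad(a\in J').
\]
So $A'w'$ is integral. By (U1), both $w'$ and $w''$ are integral.
\end{proof}

We can now prove the main combinatorial result.

\begin{Thm}\label{thm:unimodular}
Assume that the family is orientable and the tropical Abel map is uniform. Then there is a subdivision of $\C^d$ refining $\Sigma$ in which every cone is generated by part of a lattice basis, each generator lying over some $\be_j$. If the family is strongly orientable, it is obtained from $\Sigma$ by finitely many refinements as in \textup{(T3)}.
\end{Thm}

\begin{proof}
\emph{Step 1: heights.} Choose $\theta$ on each $X_j$ as in Lemma \ref{lem:theta}. Let $c\ge1$ bound the absolute slopes of $\theta$ and $\theta_0$, and fix an integer $L>c(g+d)$. On $\Hy\cap\{\lambda=\be_j\}$ define
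\[
\psi_j=\sum_{e\in\E}\theta_0(q_e)+\sum_{i=1}^dL^i\theta(p_i).
\]
These functions are compatible with generization in the strongly orientable case, and compatible up to additive constants in general.

On a polytope $P_j$, the function $\psi_j$ is a sum of concave functions of the single coordinates $w_a$. Their corners are exactly the integers interior to the intervals $[0,l_a(\be_j)]$. So $\psi_j$ is concave and affine on each cell, and every convex set on which it is affine lies in a cell.

We also need the following property.
\begin{itemize}
\item[$(*)$] If a nonzero vector $w$ with entries in $\{0,\pm1\}$ is parallel to a cell $F$, then the derivative of $\psi_j|_F$ along $w$ is nonzero.
\end{itemize}
Indeed, $z$ is determined by $(\lambda,x)$, so some $x$-coordinate of $w$ is nonzero. Let $i$ be the largest such index. Its contribution to the derivative has absolute value at least $L^i$, because $\theta'$ is a nonzero integer. Since $|\E|\le g$, the other contributions add up to at most $c(g+d)L^{i-1}<L^i$ in absolute value.

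\emph{Step 2: splitting the cones.} Order the components of $\Delta$. We perform one refinement for each of them, which is trivial at points not lying over that component. Locally we may thus number the steps by $1,\dots,r$. We claim that after step $j$ every cone contained in a maximal cone $K$ of $\Sigma_y$ has the form
\begin{equation}\label{eq:sum}
\cone(F_1)\oplus\dots\oplus\cone(F_j)\oplus K'.
\end{equation}
Here $F_i$ is empty or a cell of $P_i$, and $K'$ is a face of $K$ on which $\lambda_1=\dots=\lambda_j=0$. For $j=0$ there is nothing to prove.

Let $\Lambda=\Lambda'\oplus K'$ be a cone obtained after step $j-1$, with $\Lambda'$ the sum of the first $j-1$ summands. By uniformity, $\Lambda$ is generated by its slice $\Lambda\cap\{\lambda=\be_j\}=K'\cap P_j$ and its face $\Lambda\cap\{\lambda_j=0\}$. Define $\Psi$ on $\Lambda$ to be zero where $\lambda_j=0$, and elsewhere by
\[
\Psi(\xi)=\max\big\{\lambda_j(\xi)\,\psi_j(p)\ ;\ p\in\Lambda\cap\{\lambda=\be_j\},\ \ \xi-\lambda_j(\xi)p\in\Lambda\big\}.
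\]
This function is concave, rational and piecewise linear. Step $j$ subdivides $\Lambda$ into its domains of linearity. If $\xi$ lies in a face of $\Lambda$, so does every $p$ in the formula, so the definition commutes with restriction to faces. Adding a constant to $\psi_j$ adds a multiple of $\lambda_j$ to $\Psi$. We therefore obtain a subdivision of $\C^d$, and it is as in (T3) in the strongly orientable case.

The function $\Psi$ is pulled back from the summand $K'$. A cone of the induced subdivision of $K'$ is the set where $m=\Psi$, for some linear form $m\ge\Psi$. This set is $\cone(F)+K''$, where
\[
F=\{p\in K'\cap P_j\ ;\ m(p)=\psi_j(p)\},\qquad K''=K'\cap\{\lambda_j=0\}\cap\{m=0\}.
\]
The cone $K''$ is a face of $K$. If $F$ is nonempty, it is convex and $\psi_j$ is affine on it. It then lies in a cell contained in $K'\cap P_j$, and is the face of that cell where $m-\psi_j$ vanishes. So $F$ is a cell.

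A vector $(0,w)$ in the spans of both $F$ and $K''$ is parallel to $F$, and the derivative of $\psi_j|_F$ along it is $m(0,w)=0$. By $(*)$ and Lemma \ref{lem:split}, we get $\cone(F)+K''=\cone(F)\oplus K''$. This proves \eqref{eq:sum}. After the last step the remaining face is zero, so every cone is of the form $\bigoplus_j\cone(F_j)$.

\emph{Step 3: triangulating the cells.} Order the vertices of a cell $F$ of $P_j$ lexicographically by $(\theta(p_1),\dots,\theta(p_d))$. This is a total order. Indeed, at two distinct vertices some $p_i$ takes the two ends of a unit segment, on which $\theta'\ne0$. The order is independent of the additive constants and compatible with faces and generization.

Triangulate $F$ inductively, by joining its first vertex $p$ to the simplexes of the facets that do not contain $p$. Such a facet is given by $w_a=n$ with $n\in\Z$, and $w_a(p)=n\pm1$. Thus the integral form $w_a-n\lambda_j$ vanishes on the facet and has value $\pm1$ at $p$. By induction, the cones over all the simplexes are unimodular. Their direct sums give the required subdivision.

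In the strongly orientable case, Step 3 is a sequence of global star subdivisions. For each $j$, run in increasing order through the finitely many values of $(\theta(p_i))_i$ at the lattice points over $\be_j$. Each cone $\Lambda$ contains at most one such point $p$ with the given value. Use the function $\xi\mapsto\max\{a\ge0\ ;\ \xi-ap\in\Lambda\}$ if it contains one, and the zero function otherwise. These functions are concave and compatible with faces and generization. They give the star subdivisions, as required in (T3).
\end{proof}

\section{Abel maps of families via tropical geometry}

\subsection{The graph of the Abel map}

Let $G\to\C^d$ be the morphism associated to the subdivision $\Sigma$. No uniformity or orientability is assumed in this subsection. The next result is the counterpart for $\C^d$ of the main theorem of \cite{AP2}.

\begin{Prop}\label{prop:graph}
The Abel map extends to $G$, and $G\to\C^d\times_B\J$ is finite. Thus $G$ is the normalization of the closure of the graph of $\al$.
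\end{Prop}

\begin{proof}
Let $K\in\Sigma_y$ meet the interior of $\Hy$, with type $(\E,D,\phi)$. Choose a spanning tree disjoint from $\E$, and use it to view the $z_e$ and $\rho_e$ as elements of $M$. Define $h_v\in M$ by $h_{v_0}=0$ and $h_{t(e)}-h_{s(e)}=\rho_e$ along the tree, and put
\[
m_e=h_{s(e)}+\rho_e-h_{t(e)}.
\]
Then $m_e=0$ on the tree and on $\E$, and the $m_e$ span $K^\perp$.

Let $o$ be a geometric point of $O_K$, and let $S$ be the strict localization of $G$ at $o$. The schemes $S$ and $\C_S$ are normal, and $\C_S\to S$ has tautological sections $Q_i$. Consider a prime divisor $W$ of $\C_S$ that does not dominate $S$. It lies over a prime divisor $S'$ of $S$, and by semicontinuity of fiber dimension its closed fiber is a union of components $C_v$.

If $W$ contains $C_v$ and $C_{v'}$, then $v$ and $v'$ are joined by edges $e$ for which $t^{\ell_e}$ is a unit at the generic point of $S'$. For these edges, the factors $\chi^{x_i}$ and $\chi^{z_e}$ of $t^{\ell_e}$ are also units there, and $\chi^{m_e}$ is a unit by (T1). Hence $\ord_W\chi^{h_v}$ does not depend on the choice of $C_v\subset W$. Set
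\[
\F=\O_{\C_S}\Big(\sum_W(\ord_W\chi^{h_v})\,W-\sum_iQ_i\Big).
\]
Near a smooth point of $C$ on $C_v$ we have $\F=\chi^{-h_v}\O(-\sum Q_i)$.

Let $n_e=\#f^{-1}(e)$. We claim that in the strict local ring at $N_e$,
\begin{equation}\label{eq:local}
\begin{aligned}
\F&=\chi^{-h_{s(e)}}\,u^{-\phi(e)-1}\prod_{f(i)=e}(u-u_i)\cdot\big(u,\chi^{\ell_e-z_e}\big)\\
&=\chi^{-h_{t(e)}-m_e}\,(u')^{\phi(e)-n_e}\prod_{f(i)=e}(u_i'-u')\cdot\big(u',\chi^{z_e}\big).
\end{aligned}
\end{equation}
The two expressions agree, because $u-u_i=u_i(u_i'-u')/u'$ and $(u,\chi^{\ell_e-z_e})=u\chi^{-z_e}(u',\chi^{z_e})$. For $e\notin\E$ they define an invertible module. For $e\in\E$, the functions $\chi^{z_e}$ and $\chi^{\ell_e-z_e}$ vanish at $o$, and
\[
(u-\chi^{z_e})\,u^{-1}\big(u,\chi^{\ell_e-z_e}\big)=\big(u-\chi^{z_e},\ u'-\chi^{\ell_e-z_e}\big)
\]
is the ideal of a section through the node. So the module is reflexive and $S$-flat, and its closed fiber is isomorphic to the maximal ideal of $N_e$.

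It is therefore enough to check the claim at primes of height one. Where $t^{\ell_e}$ is invertible, $u$ is a unit and $u-u_i$ is an equation of $Q_i$, so the claim holds. Any other prime divisor contains one of the two branches of $C$. At the generic points of the branches, the two expressions reduce to $\chi^{-h_{s(e)}}\O$ and $\chi^{-h_{t(e)}}\O$ respectively. This proves the claim.

Thus $\F$ is $S$-flat, and its closed fiber is torsion-free of rank $1$ and fails to be invertible exactly at $\E$. Its pullback to the normalization of $C_v$, modulo torsion, is the fractional ideal generated by the restriction of $\chi^{h_v}\F$. By \eqref{eq:local}, this ideal has order $n_e-\phi(e)$ at the source branch of $e$. At the target branch it has order $\phi(e)+1$ if $e\in\E$, and $\phi(e)$ otherwise. By \eqref{eq:vertex}, the degrees of these ideals form the divisor
\[
-\sum_e\phi(e)\big(t(e)-s(e)\big)-\sum_is(f(i))-\sum_{e\in\E}t(e)=D-D^\dagger-\sum_{e\in\E}\big(s(e)+t(e)\big).
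\]
Hence the closed fiber of $\F\otimes\L(d\sigma)$ has multidegree $(\E,D)$ and is quasistable. This sheaf gives a morphism $S\to\J$ extending the Abel map. The local extensions glue, since $G$ is reduced and $\J$ is separated.

Now fix $y$ and let $o$ vary in $O_K$. The fractional ideals on the normalized components do not change. At $e\notin\E$, formula \eqref{eq:local} glues the generator $u^{n_e-\phi(e)}$ to $(-1)^{n_e}\chi^{-m_e}(o)(u')^{\phi(e)}$. Since $m_e=0$ on a spanning tree, the isomorphism class of the sheaf determines all the numbers $\chi^{m_e}(o)$. These determine $o$ up to finitely many choices, because the $m_e$ span $K^\perp$. So the proper morphism $G\to\C^d\times_B\J$ is quasi-finite, hence finite.
\end{proof}

\begin{Prop}\label{prop:projective}
The morphism $G\to\C^d$ is projective.
\end{Prop}

\begin{proof}
Let $G_\xi$ be the prime divisors of $G$ over $\Delta$, indexed as in (T2). Let $G_{ii'}$ be the closure in $G$ of the locus $Q_i=Q_{i'}$ over $B\setminus\Delta$. Consider
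\[
\Theta=\sum_\xi\Phi(\xi)G_\xi-\sum_{i<i'}G_{ii'}.
\]
We check that $\Theta$ is relatively ample over an \'etale neighborhood of $y$. If $f(i)=f(i')$ is an edge, then
\[
\div(u_i-u_{i'})=G_{ii'}+\sum_\xi\min(x_i,x_{i'})(\xi)\,G_\xi.
\]
There is no cancellation along $G_\xi$: in the toric chart, the torus that rescales the $u_i$ independently preserves every boundary divisor. For all other pairs, $G_{ii'}$ is principal over a neighborhood of $y$. So $\Theta$ is locally $\mathbb Q$-linearly equivalent to $\sum\Phi_y(\xi)G_\xi$, which is relatively ample by Lemma \ref{lem:convex} and (T2).
\end{proof}

\subsection{Semistable resolutions}

\begin{proof}[Proof of Theorem A]
A semistable resolution is flat over $B$, so (1) implies (2).

The points of $C^d$ with a given function $f$ form a variety of dimension $d-|I|$. The torus $O_K$ over such a point has dimension $r+|I|-\dim K$. Hence
\[
\dim G_b=\max_K\,(d+r-\dim K),
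\]
where $K$ runs over the cones meeting the interior of $\Hy$, for all $y$ over $b$. If the tropical Abel map is uniform, these cones have dimension at least $r$, and $G$ is a resolution as in (2).

If it is not uniform, then after generization we find such a cone that is a ray, with $r\ge2$. So $\dim G_b>d$. By Proposition \ref{prop:graph}, the closure of the graph of $\al$ has a fiber of dimension greater than $d$. Every resolution surjects onto this closure, so (2) fails.

Finally, assume (3) and orientability. Let $T\to G\to\C^d$ be given by Theorem \ref{thm:unimodular}. It is a resolution by Proposition \ref{prop:graph}. The toric chart of a maximal cone is an affine space, on which $t_j$ is the product of the coordinates dual to the generators lying over $\be_j$. This is the form \eqref{eq:ss}.

The relative dualizing sheaf of this chart over $\mathbb A^r$ is generated by the wedge product of the forms $d\log\chi^m$, for $m$ in a basis of $M/\langle\lambda_1,\dots,\lambda_r\rangle$. Up to sign this is $\bigwedge_{i\in I}du_i/u_i$, which also generates the relative dualizing sheaf of $U_y$. Thus the resolution is crepant. In the strongly orientable case it is projective, by (T3) and Proposition \ref{prop:projective}.
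\end{proof}

\begin{proof}[Proof of Theorem B]
Blowing up the strata of $\Delta$ in order of decreasing codimension, we may assume that it has simple normal crossings. Each form $\sum_{e\in\gamma}c_e\ell_e=\sum_ja_j\lambda_j$ with $|c_e|\le n_0$ defines a divisor $\sum_ja_j\Delta_j$ on $B$, and finitely many divisors occur as $b$ varies. The family becomes $n_0$-aligned once the total transform of each of them has disjoint positive and negative parts. This property is preserved by pullback, so we can treat one divisor at a time.

We use the familiar algorithm for principalizing monomial ideals (compare \cite{G}). Among the pairs of intersecting components with $a_i>0>a_j$, choose one whose gap $a_i-a_j$ is largest, and blow up $\Delta_i\cap\Delta_j$. This separates the pair, and the exceptional components have coefficient $a_i+a_j$. Suppose that this coefficient is positive and that an exceptional component meets the transform of $\Delta_l$, with $a_l<0$. Then $\Delta_l$ met $\Delta_i$, and the new gap $a_i+a_j-a_l$ is smaller than $a_i-a_l$. The case of a negative coefficient is symmetric. So the number of pairs with the largest gap decreases, and the process ends.

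We obtain $B'$ over which the family is $n_0$-aligned. It remains so over $B''$, and base change does not increase $n_0$. By Proposition \ref{prop:aligned}, the tropical Abel map is uniform over both bases.

The hypothesis in (1) is preserved by base change, and it says that no Galois element reverses an edge. So the family over $B'$ is orientable. Over $B''$, all edge lengths of the $X_j$ are even. The distance to the nearest vertex is then an invariant function with different parities at the two ends of any unit segment. So that family is strongly orientable. Both statements now follow from Theorem A.
\end{proof}

\begin{Rem}
For a regular smoothing over $k[[t]]$, the slice of $\Hy$ at $\lambda=1$ is a unit hypercube. Theorem \ref{thm:unimodular} then gives unimodular triangulations that are compatible with the tropical Abel map in the sense of \cite{AAP}. If the components of the special fiber are smooth, the family is strongly orientable, and the resolution is projective.
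\end{Rem}

\subsection{Obstructions}

\begin{proof}[Proof of Theorem C (1)]
Over a strictly henselian base, the two branches of every node are separately defined, so the family is orientable. If it is aligned, we apply Proposition \ref{prop:aligned} and Theorem A.

Conversely, assume that all the resolutions exist. It suffices to check alignment at the closed point, since every other dual graph is a contraction of the one there. Let $e,e'$ be consecutive edges of a cycle, meeting at $v$. Take $\lambda^0=(1,\dots,1)$. Let $h$ be linear on the edges, equal at $v$ to a positive common multiple of all the lengths, and zero at the other vertices.

There are sections through the smooth locus of every component, so there is an invertible sheaf $\L$ with multidegree $\div(h)$. Take $\mu=0$ and $p_1=\dots=p_d=v_0$. Then $D^\dagger-\sum p_i-\div(h)=0$, which is quasistable. By Theorem A and Lemma \ref{lem:forced}, the forms $\ell_e$ and $\ell_{e'}$ are proportional.
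\end{proof}

For the second part we isolate the monodromy obstruction. The next lemma also shows that orientability cannot be dropped from Theorem A, even when $\dim B=1$.

\begin{Lem}\label{lem:K4}
Let $R$ be a discrete valuation ring and $\C\to\Spec R$ a generically smooth family of nodal curves with regular total space. Assume that the geometric special fiber has as dual graph the complete graph on $v_0,v_1,v_2,v_3$, and that some Galois element induces the transposition of $v_1$ and $v_2$. If $d\ge2$, there is no proper birational morphism $T\to\C^d$ such that $T$ is regular and has reduced special fiber.
\end{Lem}

\begin{proof}
Suppose that $T$ exists, and base change to the strict henselization of $R$. The Galois element gives compatible automorphisms $\iota$ of $\C^d$ and $T$. Consider the $\iota$-stable subvariety
\[
Z=N_{v_1v_2}\times N_{v_0v_3}\times C_{v_0}^{d-2}\subset\C^d.
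\]
At its generic point, $\C^d$ has an ordinary double point $u_1u_1'=u_2u_2'=t$, where $t$ is a uniformizer of $R$. Here $u_1,u_1'$ are equations of the pullbacks of $C_{v_1},C_{v_2}$ by the first projection. Likewise $u_2,u_2'$ are equations of the pullbacks of $C_{v_0},C_{v_3}$ by the second.

The order of vanishing at this double point is an $\iota$-invariant discrete valuation, with value $1$ on each of the four functions. Its center $o$ on $T$ is fixed by $\iota$. The valuation extends to the strict local ring of $T$ at $o$, with positive integer values on the nonzero elements of the maximal ideal. So the four functions are irreducible in that ring.

The ring is regular, hence factorial. Thus $u_2$ is a unit multiple of $u_1$ or of $u_1'$. The automorphism $\iota$ fixes the divisor of $u_2$ and exchanges those of $u_1$ and $u_1'$. So $u_2$ is a unit multiple of both, and $t$ is a unit multiple of $u_2^2$. This contradicts the reducedness of the special fiber.
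\end{proof}

\begin{proof}[Proof of Theorem C (2)]
Let $Y\subset\Mg$ be the stratum whose dual graph is the complete graph on $v_0,\dots,v_3$, where $v_0$ has genus $g-3$ and carries the marked point, and the other vertices have genus $0$. It is the quotient of the irreducible stack $\mathcal M_{g-3,4}$ by $S_3$. So the monodromy at its generic point induces all permutations of $v_1,v_2,v_3$.

Only finitely many automorphisms of $C_{v_0}$ preserve its three nodes, and a general marked point is fixed by none but the identity. Hence a general curve in $Y$ has no nontrivial automorphism, and $\Mg$ is a scheme near the generic point of $Y$.

Let $R$ be the local ring of the blowup of $Y$ at the generic point of the exceptional divisor. All six nodes have thickness $1$ over $R$. The residue field of $R$ is purely transcendental over the function field of $Y$, so the monodromy is still $S_3$. Thus Lemma \ref{lem:K4} applies over $R$. It remains to show that if there is a semistable resolution over $B'$, then $\Spec R$ is a localization of $B'$.

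Let $b$ be the center of $R$ on $B'$. The valuations of the boundary equations at $b$ give a positive vector $\lambda^0$, with $\ell_e(\lambda^0)=1$ for all $e$. By Theorem A, the tropical Abel map over $B'$ is uniform.

For $\{i,j,l\}=\{1,2,3\}$, take $p_1=p_2=v_i$ and $p_3=\dots=p_d=v_0$. Let $h$ be linear on the edges, with value $-1$ at $v_i$ and $0$ at the other vertices. Then
\[
D^\dagger-p_1-\dots-p_d-\div(h)=v_0+v_i-v_j-v_l.
\]
This divisor is quasistable. Indeed, on a set $W$ of one or three vertices it has degree at least $-1$, and $\delta_W=3$. On a set of two vertices we have $\delta_W=4$, and the degree is greater than $-2$ except on $\{v_j,v_l\}$. On that set the degree is $-2$, and the set does not contain $v_0$.

By Lemma \ref{lem:forced}, the three edges at $v_i$ have the same form $\ell_e$. As this holds for $i=1,2,3$, all six forms coincide. The ideal of $Y$ is generated by the six smoothing parameters, so it becomes invertible near $b$. A neighborhood of $b$ therefore maps birationally to the blowup of $Y$, sending $b$ to the generic point of the exceptional divisor. The base change of this map to $\Spec R$ is separated and birational, with integral source, and has a section. Hence it is an isomorphism. Restricting the resolution to $\Spec R$ now contradicts Lemma \ref{lem:K4}.
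\end{proof}

\end{document}
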